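\documentclass{amsart}
\usepackage{amssymb,tikz-cd,enumitem}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Rem}[equation]{Remark}
\newcommand{\nc}{\newcommand}
\nc{\CC}{\mathscr C}\nc{\DD}{\mathscr D}\nc{\EE}{\mathscr E}
\nc{\MM}{\mathscr M}\nc{\NN}{\mathscr N}\nc{\FF}{\mathscr F}
\nc{\K}{\mathcal K}\nc{\OO}{\mathcal O}\nc{\Env}{\mathsf R}
\nc{\bA}{\mathbb A}\nc{\bD}{\mathbb D}\nc{\bG}{\mathbb G}
\nc{\bS}{\mathbb S}\nc{\bT}{\mathbb T}\nc{\unit}{\mathbf 1}
\nc{\fm}{\mathfrak m}\nc{\fp}{\mathfrak p}
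\nc{\PrL}{\mathrm{Pr}^L_{\mathrm{st}}}\nc{\dual}{\mathrm{dual}}
\nc{\Dqc}{\mathrm D_{\mathrm{qc}}}\nc{\Der}{\mathrm D}
\DeclareMathOperator{\CAlg}{CAlg}\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\map}{map}\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{A symmetric monoidal fracture resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Naumann, Pol and Ramzi recover a rigidly-compactly generated $\infty$-category from one localization and one completion by a pullback of symmetric monoidal functors. We allow arbitrarily many pieces, replace the square by a cosimplicial resolution, and give a necessary and sufficient condition for its convergence. It converges for all stratifications over a poset exactly when every element of the poset has finite height. Beyond this range, it converges for every Noetherian scheme and for the genuine $G$-spectra of every compact Lie group $G$. The last result rests on a relative form of the Segal conjecture.
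\end{abstract}

\subjclass[2020]{55P60, 55P91, 18G80}
\maketitle
\tableofcontents

\section{Introduction}

A fracture theorem rebuilds a category from simpler pieces. If the category is symmetric monoidal, one would like to use only limits and \emph{strong} symmetric monoidal functors, since dualizable objects, invertible objects and coalgebras can then be glued from the pieces. For two pieces this was achieved by Naumann, Pol and Ramzi \cite{NPR}. Let $\CC\in\CAlg(\PrL)$ be rigidly-compactly generated, let $\K$ be a set of compact objects, and let $\widehat\CC$ be the Ind-completion of the dualizable objects in the $\K$-complete category. Their main theorem says that
\begin{equation}\label{square}
\begin{tikzcd}
\CC\ar[r]\ar[d]&\CC^{\K\text{-loc}}\ar[d]\\
\widehat\CC\ar[r]&\widehat\CC^{\K\text{-loc}}
\end{tikzcd}
\end{equation}
is a pullback in $\CAlg(\PrL)$. Iterating the square handles a finite filtration. However, a Noetherian scheme may have infinite dimension, and a compact Lie group of positive dimension has arbitrarily long chains of subgroups. In such cases the iteration does not stop, and localization does not commute with the resulting limits.

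In this paper we determine when a symmetric monoidal reconstruction by the adelic method exists. We start from a \emph{cover} of $\CC$, that is, a family of locally closed idempotents $g_i$ which generates $\CC$ as a localizing ideal. The strata of any stratification over a well-founded poset form a cover, for example the points of a Noetherian Balmer spectrum. The formulas
\[
\bA\DD=\Ind\Big(\prod_i(g_i\DD)^{\dual}\Big),\qquad
Tx=\prod_i\hom(g_i,g_i\otimes x)
\]
define a monad $\bA$ on rigidly-compactly generated $\CC$-algebras and a monad $T$ on $\CC$. We call $\CC\to\bA^{\bullet+1}\CC$ the \emph{fracture resolution}, and we put $F=\fib(\id\to T)$.

\begin{Thm*}[\ref{thm-main}]
For a cover of a rigidly-compactly generated $\CC$, the following are equivalent.
\begin{enumerate}
\item The functor $\CC\to\Tot\bA^{\bullet+1}\CC$ is an equivalence in $\CAlg(\PrL)$.
\item This functor is fully faithful.
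\item For every $n$ there is $m\ge n$ such that $F^m\unit\to F^n\unit$ is a phantom map.
\end{enumerate}
\end{Thm*}

When these conditions hold we say that the resolution \emph{converges}. Theorem~\ref{thm-main} also has a form for arbitrary $\CC\in\CAlg(\PrL)$ and arbitrary $\CC$-modules. For finite filtrations the same argument gives a cube (Corollary~\ref{cor-cube}), whose two-dimensional case is \eqref{square}. The criterion leads to a complete list of the posets over which reconstruction always works.

\begin{Thm*}[\ref{thm-posets}, \ref{thm-schemes}]
The fracture resolution converges for all stratifications over a poset $P$ if and only if every element of $P$ has finite height. It also converges for $\Dqc(X)$, stratified by the points of $X$, for every Noetherian scheme $X$.
\end{Thm*}

In infinite dimension the Balmer spectrum alone does not decide convergence, even if it is Noetherian (Example~\ref{ex-nagata}).

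Our main application is equivariant. In \cite{NPR} the square \eqref{square} is used to remove one conjugacy class of subgroups at a time from a finite group. We treat all closed subgroups of a compact Lie group at once.

\begin{Thm*}[\ref{thm-lie}]
For every compact Lie group $G$ there is a symmetric monoidal equivalence
\[
\Sp_G\simeq\Tot\bA^{\bullet+1}\Sp_G,\qquad\text{where}\quad
\bA\Sp_G\simeq\Ind\Big(\prod_{(H)}\Fun(BW_GH,\Sp^\omega)\Big).
\]
The limit is preserved by base change to any $\Sp_G$-module.
\end{Thm*}

By the previous theorem, this cannot follow from the shape of the subgroup poset when $\dim G>0$. The additional input is a Segal conjecture for a compact Lie group relative to a quotient of prime order (Proposition~\ref{prop-segal}).

Several earlier results are close to ours. Jin \cite{Jin} extends \eqref{square} to maps of rigid envelopes and to dualizable modules, still with two pieces. Balchin and Greenlees \cite{BG} construct a limit cube of module categories for finite-dimensional Noetherian spectra, and Kim \cite{Kim} constructs cubes of dualizable categories which localizing invariants send to limits. Our results in finite height should be viewed as variants of these. The resolution itself is modelled on Beilinson's adeles \cite{Bei}, for which Groechenig \cite{Gro} proves descent of perfect and almost perfect complexes on all Noetherian schemes. Ayala, Mazel-Gee and Rozenblyum \cite{AMR} reconstruct a category stratified over a down-finite poset as a lax limit along lax monoidal functors. They leave open whether their reconstruction converges for $\Sp_G$ when $\dim G>0$. Our diagram differs from theirs, and we do not decide that question. To our knowledge, the convergence criterion, the necessity of finite height, and the results in infinite height are new.

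\subsection*{Outline}
Sections~\ref{sec-pieces} and~\ref{sec-env} construct the monads $T$ and $\bA$. Section~\ref{sec-main} proves the criterion, and Section~\ref{sec-conv} applies it to posets and schemes. Section~\ref{sec-eq} proves the relative Segal conjecture, which is used for compact Lie groups in Section~\ref{sec-lie}.

\subsection*{Notations}
\begin{enumerate}
\item We fix $\CC\in\CAlg(\PrL)$, with unit $\unit$, internal hom $\hom$, duality $\bD$ and mapping spectra $\map$. Grading is homological.
\item Modules and algebras over $\CC$ are taken in $\PrL$, and their tensor products are over $\CC$. We write $\Alg_\CC=\CAlg(\PrL)_{\CC/}$.
\item The right adjoint of $u$ is $u^R$. A map $u$ of modules is an \emph{internal left adjoint} if $u^R$ preserves colimits and satisfies the projection formula. Such adjunctions are preserved by $-\otimes\MM$ for every module $\MM$.
\item A map in a compactly generated category is \emph{phantom} if it kills all maps from compact objects. A tower is \emph{pro-zero} if every term receives a null transition map from some later term.
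\end{enumerate}

\section{Locally closed pieces}\label{sec-pieces}

This section sets up the pieces into which $\CC$ will be cut, and the tower which measures the failure of gluing.

\begin{Def}
An \emph{idempotent triangle} is a fibre sequence $e\to\unit\to f$ with $e\otimes f\simeq0$. An object $m$ of a module $\MM$ is \emph{$e$-local} if $e\otimes m\simeq0$, or equivalently $\hom(e,m)\simeq0$. Local objects are closed under limits, colimits and the action of $\CC$.

A \emph{piece} is an object $g=e\otimes f'$ formed from two idempotent triangles. We let $g\MM\subseteq\MM$ consist of the objects killed by $f$ and $e'$, and we put $\Lambda_gx=\hom(g,g\otimes x)$. A \emph{cover} is a set-indexed family of pieces which generates $\CC$ as a localizing ideal.
\end{Def}

\begin{Lem}\label{lem-piece}
Let $g$ be a piece.
\begin{enumerate}
\item The functor $g\otimes-\colon\CC\to g\CC$ is a symmetric monoidal Bousfield localization with monad $\Lambda_g$. Its local objects, which we call \emph{$g$-complete}, are the objects of the form $\hom(g,x)$.
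\item We have $g\CC\otimes\MM\simeq g\MM$, and this functor of $\MM$ preserves limits.
\end{enumerate}
\end{Lem}

\begin{proof}
Factor the functor as $\CC\to f'\CC\to g\CC$. The first functor is left adjoint to the inclusion. The second is right adjoint to the inclusion, so its own right adjoint $\hom(e,-)$ is fully faithful. On $e'$-local objects this right adjoint agrees with $\hom(g,-)$. The kernel of $g\otimes-$ is an ideal, so the localization is symmetric monoidal by \cite[2.2.1.9]{HA}. For any $x$, the object $x'=\hom(f',x)$ is $e'$-local, and so $\hom(g,x)\simeq\hom(e,x')\simeq\Lambda_gx'$. This proves (a).

Both adjunctions with the inclusions are internal, so they survive tensoring with $\MM$. This identifies $g\CC\otimes\MM$ with $g\MM$. They also exhibit $g\CC$ as a retract of the module $\CC$. Hence $g\CC\otimes-$ is a retract of the identity functor and preserves limits.
\end{proof}

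\begin{Cons}
For a family of pieces $(g_i)$, the functor $\CC\to\prod_ig_i\CC$ has a right adjoint, with exact monad $T=\prod_i\Lambda_{g_i}$. Put $F=\fib(\id\to T)$. By \cite[1.2.4.17]{HA}, $\Tot_{n-1}T^{\bullet+1}x$ is the limit of the punctured $n$-cube obtained by composing $\id\to T$ with itself. Therefore
\[
F^nx\simeq\fib\big(x\to\Tot_{n-1}T^{\bullet+1}x\big),
\]
and we use this formula to regard $(F^nx)_{n\ge0}$ as a tower.
\end{Cons}

\begin{Lem}\label{lem-split}
The coaugmented object $x\to T^{\bullet+1}x$ is split after tensoring with any $g_i$. The objects $x$ for which $(F^nx)$ is pro-zero form a thick subcategory. It contains every product $\prod_iy_i$ in which $y_i$ is $g_i$-complete.
\end{Lem}

\begin{proof}
The resolution attached to an adjunction is split after applying the left adjoint, and also on objects in the image of the right adjoint. A split object has a pro-constant $\Tot$-tower, and pro-zero towers form a thick subcategory; see \cite[Section 3]{Mat}.
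\end{proof}

\begin{Def}
Following \cite{AMR}, a \emph{stratification} of $\CC$ over a poset $P$ assigns an idempotent triangle $e_U\to\unit\to f_U$ to each down-set $U\subseteq P$. We require that $e_P\simeq\unit$, that $e_{U\cap V}\simeq e_U\otimes e_V$, and that the localizing ideal of $e_{\bigcup U_\alpha}$ is generated by the $e_{U_\alpha}$. The \emph{strata} are the pieces $g_p=e_{\le p}\otimes f_{<p}$, and we write $\Lambda_p=\Lambda_{g_p}$. The \emph{height} of $p$ is the supremum of the lengths of the chains $p_0<\dots<p_n=p$.
\end{Def}

\begin{Exa}\label{ex-thomason}
Let $\CC$ be rigidly-compactly generated. A map from its Balmer spectrum to $P$ under which down-sets pull back to Thomason subsets defines a stratification, through the idempotents of \cite{BF}. If the spectrum is Noetherian, we may take for $P$ the spectrum itself, with $q\le p$ when $q\in\overline{\{p\}}$. This poset is well-founded.
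\end{Exa}

\begin{Lem}\label{lem-height}
Let $\CC$ be stratified over $P$.
\begin{enumerate}
\item If $P$ is well-founded, then the strata form a cover.
\item If $p$ has height less than $n$, then $F^nx$ is $e_{\le p}$-local for every $x$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (a), the fibre sequences $e_{<p}\to e_{\le p}\to g_p$ show by induction that each $e_{\le p}$ lies in the localizing ideal generated by the strata.

For (b) we induct on $n$, the case $n=0$ being empty. Let $p$ have height at most $n$. By induction $y=F^nx$ is $e_{<p}$-local. Hence $\Lambda_qy\simeq0$ for $q<p$, and $\Lambda_py\simeq\hom(e_{\le p},y)$. If $q\not\le p$, then $e_{\le p}\otimes g_q\simeq0$. So $\Lambda_qy$ is $e_{\le p}$-local for these $q$, and so is their product. Thus $y\to Ty$ becomes an equivalence after tensoring with $e_{\le p}$.
\end{proof}

\section{Envelopes}\label{sec-env}

The functor $\CC\to g\CC$ need not be an internal left adjoint. The passage to $\widehat\CC$ in \cite{NPR} repairs this, and we now isolate the properties of it that we need.

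For an algebra $u\colon\CC\to\DD$ put $\OO(\DD)=u^R\unit$. The functor $\OO\colon\Alg_\CC\to\CAlg(\CC)$ is right adjoint to the fully faithful functor $B\mapsto\Mod_B(\CC)$, see \cite[4.8.5.21]{HA}.

\begin{Def}
A \emph{class of envelopes} is a full subcategory $\Env\subseteq\Alg_\CC$ such that $\Env$ contains all $\Mod_B(\CC)$, the inclusion has a right adjoint $\rho$, and the structure functor of every object of $\Env$ is an internal left adjoint.
\end{Def}

\begin{Exa}\label{ex-env}
\leavevmode
\begin{enumerate}
\item For any $\CC$, the algebras $\Mod_B(\CC)$ form a class of envelopes, with $\rho\DD=\Mod_{\OO(\DD)}(\CC)$.
\item If $\CC$ is rigidly-compactly generated, so that $\CC=\Ind(\CC^\dual)$, we may take all rigidly-compactly generated algebras. Here $\rho\DD=\Ind(\DD^\dual)$, because symmetric monoidal functors preserve dualizable objects. For the same reason every map $v$ in this class preserves compact objects, so $v^R$ preserves colimits and satisfies the projection formula \cite[Section 3]{NPR}. This is the class used in the introduction.
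\end{enumerate}
\end{Exa}

\begin{Cons}
Fix a class of envelopes $\Env$ and a family of pieces $(g_i)$. The functor
\[
\Env\to\prod_i\Alg_{g_i\CC},\qquad\DD\mapsto(g_i\DD)_i,
\]
has the right adjoint $(\EE_i)\mapsto\rho(\prod_i\EE_i)$. We write $\bA$ for the resulting monad and call $\CC\to\bA^{\bullet+1}\CC$ the \emph{fracture resolution}. As in Lemma~\ref{lem-split}, it is split after applying $g_i\CC\otimes-$.
\end{Cons}

\begin{Lem}\label{lem-O}
There is an equivalence $\OO\bA\simeq T\OO$ compatible with the units. It extends to an equivalence $\OO(\bA^{\bullet+1}\CC)\simeq T^{\bullet+1}\unit$ of coaugmented cosimplicial objects.
\end{Lem}

\begin{proof}
Consider $\OO\colon\Env\to\CC$ and the analogous functors $\Alg_{g_i\CC}\to g_i\CC$. Since $\Env$ contains all $\Mod_B(\CC)$, adjunction gives $\OO\rho\simeq\OO$. As $\OO$ preserves products, these functors commute with the right adjoints of the two adjunctions defining $\bA$ and $T$. For $u\colon\CC\to\DD$ in $\Env$, the mate of this equivalence has components $g_i\otimes u^R\unit\to u^R(ug_i)$. These are equivalences by the projection formula. We thus have a morphism of adjunctions, which carries one resolution to the other.
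\end{proof}

The next lemma is needed only for the cube. For finite localizations, compare \cite[Section 5]{NPR} and \cite{BS}.

\begin{Lem}\label{lem-idem}
Let $\Env$ be as in Example~\ref{ex-env}, let $\DD\in\Env$, and let $g$ be a piece. Then the unit $v\colon\DD\to\DD'=\rho(g\DD)$ induces an equivalence $g\DD\simeq g\DD'$.
\end{Lem}

\begin{proof}
In case (a) this holds because $B\to\Lambda_gB$ becomes an equivalence after tensoring with $g$.

In case (b), let $\epsilon\colon\DD'\to g\DD$ be the counit, so that $q=\epsilon v$ is the localization. As $\epsilon$ is fully faithful on compact objects, $y\simeq\epsilon^R\epsilon y$ for compact $y$. Hence the Beck--Chevalley map $qv^Ry\to\epsilon y$ is an equivalence for compact $y$, and then for all $y$ by passing to colimits. The adjunction $v\dashv v^R$ restricts to $g\DD\rightleftarrows g\DD'$. Its unit is an equivalence, since $qv^Rv\simeq\epsilon v=q$ and $q$ is conservative on $g\DD$.

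It remains to see that $v^R$ is conservative on $g\DD'$. Let $y\in g\DD'$ with $v^Ry\simeq0$, so that $\epsilon y\simeq0$. For compact $k$ we get $qv^R(\bD k\otimes y)\simeq\epsilon(\bD k\otimes y)\simeq0$, and hence $v^R(\bD k\otimes y)\simeq0$. So $\map(k,y)\simeq0$ for all compact $k$, and $y\simeq0$.
\end{proof}

\section{The fracture resolution}\label{sec-main}

We now prove the convergence criterion. The first observation is that, in the presence of a cover, essential surjectivity follows from full faithfulness.

\begin{Prop}\label{prop-glue}
Let $(\DD_j)$ be a small diagram in $\Alg_\CC$ whose structure functors are internal left adjoints. Let $\MM$ be a module and consider $\Phi\colon\MM\to\NN=\lim_j\DD_j\otimes\MM$.
\begin{enumerate}
\item $\Phi$ is fully faithful if and only if $m\to\lim_j\OO(\DD_j)\otimes m$ is an equivalence for all $m\in\MM$.
\item Suppose that $(g_i)$ is a cover and that $g_i\MM\simeq\lim_jg_i\DD_j\otimes\MM$ for all $i$. If $\Phi$ is fully faithful, then it is an equivalence.
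\end{enumerate}
\end{Prop}

\begin{proof}
The monad of $\MM\to\DD_j\otimes\MM$ is $\OO(\DD_j)\otimes-$, because the adjunction for $\CC\to\DD_j$ is internal. Thus
\[
\map(\Phi m',\Phi m)\simeq\lim_j\map(m',\OO(\DD_j)\otimes m),
\]
which gives (a).

In (b), Lemma~\ref{lem-piece} shows that $\Phi$ induces equivalences $g_i\MM\simeq g_i\NN$. If $\Phi$ is fully faithful, its image is a localizing subcategory of $\NN$. The objects $c\in\CC$ for which $c\otimes\NN$ lies in this image then form a localizing ideal. This ideal contains every $g_i$, and hence it contains $\unit$.
\end{proof}

The proof of the next lemma adapts Emmanouil's characterization of the Mittag-Leffler condition by direct sums \cite{Emm}. Purity is used in a related way in \cite{CG} to prove conservativity results.

\begin{Lem}\label{lem-phantom}
Let $(N_n)$ be a tower in a rigidly-compactly generated $\CC$. Then $\lim_nN_n\otimes x\simeq0$ for all $x\in\CC$ if and only if, for every $n$, some $N_m\to N_n$ is phantom.
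\end{Lem}

\begin{proof}
Every $x$ is a filtered colimit of compact dualizable objects, so phantom maps remain phantom after tensoring with $x$. The phantom condition therefore makes each tower $\pi_*\map(k,N_n\otimes x)$ pro-zero for compact $k$, and the limit vanishes.

Conversely, suppose the phantom condition fails for some $n$. For each $j\ge n$, duality provides a compact $k_j$ and a class $\xi_j\in G^j_j$ with nonzero image in $G^j_n$, where $G^j_m=\pi_0\map(\unit,N_m\otimes k_j)$. Take $x=\bigoplus_jk_j$. Since $\unit$ is compact, $G_m=\pi_0\map(\unit,N_m\otimes x)$ equals $\bigoplus_jG^j_m$.

Write $\tau$ for the transition maps. If $\lim_mN_m\otimes x\simeq0$, then $(a_m)\mapsto(a_m-\tau a_{m+1})$ is a bijection of $\prod_{m\ge n}G_m$, and likewise for each summand $G^j$. Solve $a_m-\tau a_{m+1}=\xi_m$. By uniqueness, the $j$-th component of $a_m$ is $\tau^{j-m}\xi_j$ for $m\le j$ and zero for $m>j$. So $a_n$ has infinitely many nonzero components, which is impossible.
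\end{proof}

\begin{Thm}\label{thm-main}
Let $\CC\in\CAlg(\PrL)$ be equipped with a cover and a class of envelopes. For a $\CC$-module $\MM$ the following are equivalent.
\begin{enumerate}
\item The functor $\MM\to\Tot(\bA^{\bullet+1}\CC\otimes\MM)$ is an equivalence.
\item This functor is fully faithful.
\item $\lim_nF^n\unit\otimes m\simeq0$ for all $m\in\MM$.
\end{enumerate}
If $\MM=\CC$ is rigidly-compactly generated, they are also equivalent to:
\begin{enumerate}[resume]
\item For every $n$ there is $m\ge n$ such that $F^m\unit\to F^n\unit$ is phantom.
\end{enumerate}
The equivalences among \textup{(b)}, \textup{(c)} and \textup{(d)} hold for any family of pieces.
\end{Thm}

\begin{proof}
Partial totalizations are finite limits. So by Lemma~\ref{lem-O} the fibre of $m\to\Tot(\OO(\bA^{\bullet+1}\CC)\otimes m)$ is $\lim_nF^n\unit\otimes m$, and Proposition~\ref{prop-glue}(a) shows that (b) and (c) are equivalent. The resolution is split after applying $g_i\CC\otimes-$, and it stays split after tensoring with $\MM$. Hence (b) implies (a) by Proposition~\ref{prop-glue}(b); the converse is trivial. Lemma~\ref{lem-phantom} shows that (c) and (d) are equivalent.
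\end{proof}

\begin{Rem}\label{rem-small}
Convergence does not depend on the class of envelopes, by (c). If $\MM$ is an algebra, then (a) is a limit in $\CAlg(\PrL)$. Dualizable objects commute with such limits \cite[4.6.1.11]{HA}. So in Example~\ref{ex-env}(b), convergence also gives $\CC^\omega\simeq\Tot(\bA^{\bullet+1}\CC)^\omega$.
\end{Rem}

For a finite filtration the resolution can be replaced by a cube.

\begin{Cor}\label{cor-cube}
Let $\CC$ be stratified over $\{0<\dots<d\}$, let $\Env$ be as in Example~\ref{ex-env}, and put $\bA_j\DD=\rho(g_j\DD)$. The units $\id\to\bA_j$ define a cube
\[
\{j_1<\dots<j_k\}\longmapsto\bA_{j_k}\cdots\bA_{j_1}\CC,
\]
indexed by the subsets of $\{0,\dots,d\}$. It is a limit in $\CAlg(\PrL)$, and remains a limit after tensoring with any module.
\end{Cor}

\begin{proof}
Put $F_j=\fib(\id\to\Lambda_j)$. By Lemma~\ref{lem-O}, applying $\OO$ gives a cube with total fibre $F_d\cdots F_0\unit$. If $x$ is $e_{<j}$-local, then $F_jx\simeq\hom(f_{\le j},x)$ is $e_{\le j}$-local. So the total fibre vanishes, and the condition in Proposition~\ref{prop-glue}(a) holds for all modules.

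Now apply $g_j\CC\otimes-$ to the cube. For $k>j$ and $u\colon\CC\to\bA_k\DD$ we have $\map(ug_j,ug_j)\simeq\map(g_j,g_j\otimes\Lambda_k\OO(\DD))\simeq0$. Hence all vertices involving an index $k>j$ vanish. Together with Lemma~\ref{lem-idem}, this shows that all edges in direction $j$ are equivalences. Such a cube is a limit after applying any functor, so Proposition~\ref{prop-glue}(b) applies.
\end{proof}

Take $d=1$, the class of Example~\ref{ex-env}(b), and the idempotent triangle of a set $\K$ of compact objects. Then $\bA_0\CC=\widehat\CC$ and $\bA_1\DD=\DD^{\K\text{-loc}}$, so we recover \eqref{square}.

\section{Convergence and divergence}\label{sec-conv}

In this section we test the criterion on posets and on schemes. Both of our counterexamples come from the following estimate. We write $\Gamma_I$ for local cohomology along an ideal $I$.

\begin{Lem}\label{lem-obstruction}
Let $S$ be a regular Noetherian ring, $\fm$ a maximal ideal of height $d\ge1$, and $H=H^d_\fm(S)$. Consider a family of pieces of $\Der(S)$ of the form $\Gamma_IS[W^{-1}]$, of which one is $\Gamma_\fm S$ and all others annihilate $\Gamma_\fm S$. Let $R$ be a commutative $S$-algebra having $H$ as an $S$-module summand, and give $\Der(R)$ the induced pieces. Then $F^nR\to R$ is not phantom for $n\le d$.
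\end{Lem}

\begin{proof}
Restriction of scalars commutes with $g_i\otimes-$, with $\hom(g_i,-)$ and with products, and hence with the resolutions. So it suffices to show that $\pi_0F^nH\to H$ is onto in $\Der(S)$.

We have $H\simeq\Sigma^d\Gamma_\fm S$, and therefore $TH\simeq\Sigma^dS^\wedge_\fm$. Localization, derived completion and products of modules all preserve connectivity. Thus every term of $T^{\bullet+1}H$ is $d$-connective, and $\Tot_{n-1}$ is $(d-n+1)$-connective. For $n\le d$ its $\pi_0$ vanishes, as required.
\end{proof}

\begin{Thm}\label{thm-posets}
Let $P$ be a poset.
\begin{enumerate}
\item Suppose every element of $P$ has finite height. Then the fracture resolution converges for every $\CC\in\CAlg(\PrL)$ stratified over $P$, every class of envelopes and every module.
\item Otherwise there is a commutative ring $R$ and a stratification of $\CC=\Der(R)$ over $P$ such that $\CC\to\Tot\bA^{\bullet+1}\CC$ is not fully faithful, for any class of envelopes.
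\end{enumerate}
\end{Thm}

\begin{proof}
(a) The poset is well-founded, so the strata form a cover. By Lemma~\ref{lem-height}(b), $\lim_nF^n\unit\otimes m$ is $e_{\le p}$-local for every $p$, and hence zero. Apply Theorem~\ref{thm-main}.

(b) Let $p$ have infinite height. For each $d\ge1$ choose a chain $q_{d,0}<\dots<q_{d,d}<p$. Put $S_d=\mathbb Q[t_1,\dots,t_d]$ and $\fm=(t_1,\dots,t_d)$. Let $R_d=S_d\oplus H^d_\fm(S_d)$ be the trivial square-zero extension, and let $R=\prod_dR_d$. The spaces $\Spec R_d=\Spec S_d$ are disjoint clopen subsets of $\Spec R$. They contain the closed sets $Y_{d,i}=V(t_{i+1},\dots,t_d)$ for $0\le i\le d$; put $Y_{d,-1}=\emptyset$.

Map $Y_{d,i}\smallsetminus Y_{d,i-1}$ to $q_{d,i}$, and all remaining points of $\Spec R$ to $p$. A down-set pulls back either to $\Spec R$ or to a union of sets $Y_{d,i}$, so to a Thomason subset. By Example~\ref{ex-thomason} we get a stratification.

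On the direct factor $\Der(R_d)$ of $\Der(R)$, the nonzero strata are induced from $\Gamma_\fm S_d$ and from $\Gamma_{(t_{i+1},\dots,t_d)}S_d[1/t_i]$ for $1\le i\le d$. By Lemma~\ref{lem-obstruction}, $F^dR_d\to R_d$ is not phantom. This map is a summand of $F^dR\to R$. As $d$ is arbitrary, condition (d) of Theorem~\ref{thm-main} fails for $n=0$.
\end{proof}

\begin{Thm}\label{thm-schemes}
Let $X$ be a Noetherian scheme, possibly of infinite dimension, and stratify $\Dqc(X)$ by the points of $X$. Then the fracture resolution converges.
\end{Thm}

\begin{proof}
We verify condition (d) of Theorem~\ref{thm-main}. Let $j\colon V\to X$ be an affine open and $N$ a flat module on $V$. Then $Tj_*N\simeq j_*\prod_{x\in V}N_x^\wedge$. Over a Noetherian ring, the derived completion of a flat module is its ordinary completion and is flat \cite{Yek}, and products of flat modules are flat. So $Tj_*N$ is again the pushforward of a flat module on $V$. Partitioning $X$ into finitely many subsets of affine opens shows that $T\OO_X$ is a finite sum of such pushforwards. The same then holds for every $T^{n+1}\OO_X$. Consequently each $F^n\OO_X$ is bounded below, and tensoring with $T^{n+1}\OO_X$ preserves $\Der_{\le0}$.

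We claim that
\begin{equation}\label{eq-tor}
M\otimes F^n\OO_X\in\Der_{\le-n}\quad\text{for all }M\in\Der_{\le0}.
\end{equation}
First let $M=\kappa(x)$, which lies in the stratum of $x$. By Lemma~\ref{lem-split}, $M\otimes F^n\OO_X$ is the fibre of $\Tot\to\Tot_{n-1}$ for a cosimplicial object of $\Der_{\le0}$. So the claim holds in this case.

In general we may work on an affine open $\Spec S$. The modules satisfying the claim are closed under extensions and filtered colimits. Suppose they include $S/\mathfrak q$ for all primes $\mathfrak q\supsetneq\fp$. Then they include $\kappa(\fp)/(S/\fp)$, and hence $S/\fp$, which is the fibre of $\kappa(\fp)\to\kappa(\fp)/(S/\fp)$. By Noetherian induction they include all modules. Writing $M=\colim_a\tau_{\ge-a}M$ proves \eqref{eq-tor}.

Now fix $n$. Choose $b$ with $F^n\OO_X\in\Der_{\ge-b}$, let $c$ bound the cohomological dimension of $R\Gamma$, and take $m\ge n$ with $m>b+c$. Let $M$ be arbitrary. By \eqref{eq-tor}, every class in $\pi_0R\Gamma(M\otimes F^m\OO_X)$ lifts to $\tau_{\ge m}M\otimes F^m\OO_X$. Its image in $M\otimes F^n\OO_X$ vanishes, since $\pi_0R\Gamma(\tau_{\ge m}M\otimes F^n\OO_X)=0$. Taking $M$ perfect shows that $F^m\OO_X\to F^n\OO_X$ is phantom.
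\end{proof}

\begin{Exa}\label{ex-nagata}
Let $S$ be Nagata's regular Noetherian domain of infinite dimension \cite[Appendix, Example 1]{Nag}. It has maximal ideals $\fm_j$ whose heights $d_j$ tend to infinity. Form the trivial square-zero extension $R=S\oplus\bigoplus_jH^{d_j}_{\fm_j}(S)$. Then $\Der(S)$ and $\Der(R)$ have the same Noetherian Balmer spectrum, and we stratify both by its points. The resolution converges for $\Der(S)$ by Theorem~\ref{thm-schemes}. It does not converge for $\Der(R)$, because by Lemma~\ref{lem-obstruction} no map $F^nR\to R$ is phantom.
\end{Exa}

\section{Equivariant preliminaries}\label{sec-eq}

The goal of this section is the following statement. Fix a prime $p$ and a faithful complex character $\lambda$ of $C_p$. A \emph{group over $C_p$} is a compact Lie group with a homomorphism $\phi$ to $C_p$, which need not be surjective. We inflate $\lambda$ along $\phi$. All subgroups are closed.

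\begin{Prop}\label{prop-segal}
For every group $K$ over $C_p$ we have $\map_K(S^{\infty\lambda},\bS/p)\simeq0$.
\end{Prop}

We will split the fixed points of $\bS$ into stable equivariant classifying spaces. The Segal conjecture for such classifying spaces is the subject of \cite{MSZ}, and the approximation by finite subgroups used below comes from that paper and from \cite{Fes}. The point here is that there are infinitely many summands, while $\map_K(S^{\infty\lambda},-)$ does not preserve sums. We handle them together by moving them into one group.

\begin{Not}
Let $\Gamma$ be a group over $C_p$. Let $\FF$ be the family of subgroups on which $\phi$ is injective, and put $E=E\FF_+$. This is compatible with restriction to subgroups. For $X\in\Sp_\Gamma$ define a tower of spectra
\[
t(\Gamma;X)=\big((S^{-m\lambda}\otimes X/p)^\Gamma\big)_{m\ge0}.
\]
Its limit is $\map_\Gamma(S^{\infty\lambda},X/p)$. The tower is exact in $X$ and commutes with sums. For $\Gamma'\le\Gamma$ we have $t(\Gamma;X\otimes\bD(\Gamma/\Gamma'_+))\simeq t(\Gamma';X)$.
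\end{Not}

We use two classical theorems. The first is the Segal conjecture \cite{Car}: for a finite $p$-group $Q$, the map $\bS/p\to\hom(EQ_+,\bS/p)$ is an equivalence in $\Sp_Q$. The second is the tom Dieck splitting relative to a normal subgroup, combined with the Adams isomorphism \cite[V.10, V.11 and II.7]{LMS}. For a group $K$ over $C_p$ with $N=\ker\phi$, it is an equivalence of $K/N$-spectra
\[
\bS^N\simeq\bigoplus_{(L)}\ind_{W_KL/W_NL}^{K/N}E^{W_NL}.
\]
The sum runs over $K$-conjugacy classes of subgroups $L\le N$, and $E$ is formed for the group $W_KL$ over $C_p$. As $\lambda$ is inflated from $K/N$, the projection formula gives
\begin{equation}\label{eq-tomdieck}
t(K;\bS)\simeq\bigoplus_{(L)}t(W_KL;E).
\end{equation}

\begin{Lem}\label{lem-finite}
Let $Q$ be a finite $p$-group over $C_p$. Let $X\in\Sp_Q$ have a finite filtration whose layers are shifts of arbitrary sums of orbits. Then $\lim t(Q;E\otimes X)\simeq0$.
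\end{Lem}

\begin{proof}
Call a tower \emph{small} if each of its towers of homotopy groups is pro-zero. Let $H\le Q$. Since $S^{\infty\lambda}$ is nonequivariantly contractible, the Segal conjecture gives $\lim t(H;\bS)\simeq0$. The homotopy groups in this tower are finite, so it is small. By \eqref{eq-tomdieck}, its summand $t(H;E)\simeq t(Q;E\otimes Q/H_+)$ is small too. Small towers are closed under shifts, under extensions, and under sums of copies of finitely many fixed small towers. So $t(Q;E\otimes X)$ is small.
\end{proof}

For $n\ge1$, let $\mathfrak P$ be a Sylow $p$-subgroup of the symmetric group $\mathfrak S_n$. We regard $\bG(n)=(\bT^n\rtimes\mathfrak P)\times C_p$ as a group over $C_p$ by the projection.

\begin{Lem}\label{lem-monomial}
Let $(\Gamma_\alpha)$ be any family of subgroups of $\bG=\bG(n)$, and put $X=\bigoplus_\alpha\bD(\bG/\Gamma_{\alpha+})$. Then $\lim t(\bG;E\otimes X)\simeq0$.
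\end{Lem}

\begin{proof}
Consider the finite $p$-groups $\bG_k=(\mu_{p^k}^n\rtimes\mathfrak P)\times C_p$. For each subgroup $H\le\bG$, the manifold $\bG/\Gamma_\alpha$ is a finite $H$-CW complex of dimension at most $n$. It follows that all fixed point spectra of $X$ are $(-n)$-connective, and that Lemma~\ref{lem-finite} applies to the restriction of $X$ to $\bG_k$. By interchanging limits, it now suffices to prove that
\[
(E\otimes X'/p)^\bG\to\lim_k\,(E\otimes X'/p)^{\bG_k}
\]
is an equivalence for every bounded below $X'\in\Sp_\bG$. The fibre of this map is $\map_\bG(Z,E\otimes X'/p)$, where $Z$ is the cofibre of $\colim_k\bG/\bG_{k+}\to S^0$.

We first show that $Z/p$ restricts to zero on every $C\in\FF$. Identify $\bG/\bG_k$ with $\bT^n$ by the $p^k$-th power map. Then $(s,\sigma,z)\in\bG$ acts by $u\mapsto s^{p^k}\sigma(u)$, and the transition maps are $u\mapsto u^p$. Let $(s,\sigma,z)$ have order $1$ or $p$. After conjugating by $\bT^n$, the coordinates of $s$ are $1$ on the $p$-cycles of $\sigma$, and they lie in $\mu_p$ on its fixed points. So for $k\ge1$ the fixed set in $\bG/\bG_k$ is the torus $(\bT^n)^\sigma$. The $p$-th power map kills its reduced mod $p$ homology. Hence the geometric fixed points of $Z/p$ vanish at all groups in $\FF$, as claimed.

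Now filter $E$ by its skeleta $E^{(a)}$. The family $\FF$ consists of finitely many conjugacy classes. By the Wirthm\"uller isomorphism, each layer of $E^{(a)}\otimes X'/p$ is therefore a finite sum of objects coinduced from $C$-spectra of the form $y/p$, with $C\in\FF$. These receive no maps from shifts of $Z$, so $\map_\bG(Z,E^{(a)}\otimes X'/p)\simeq0$. The connectivity of $E/E^{(a)}\otimes X'/p$ tends to infinity with $a$. Finally, the functor $\map_\bG(Z,-)\simeq\fib\big((-)^\bG\to\lim_k(-)^{\bG_k}\big)$ lowers connectivity by at most $2$. Thus $\map_\bG(Z,E\otimes X'/p)\simeq0$.
\end{proof}

\begin{Lem}\label{lem-embed}
For every group $K$ over $C_p$ there is an $n$ with the following property. For each $L\le\ker\phi$, the Weyl group $\Gamma=W_KL$ has a subgroup $\Gamma'$ which embeds in $\bG(n)$ over $C_p$ and for which $\chi(\Gamma/\Gamma')$ is prime to $p$.
\end{Lem}

\begin{proof}
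Choose an embedding $K\le U(r)$ with $r\ge1$, and put $n=r\cdot r!$. Let $M=N_KL$, with maximal torus $\bT_M$. Let $M'\le N_M\bT_M$ be the preimage of a Sylow $p$-subgroup of $N_M\bT_M/\bT_M$. Since $\chi(M/N_M\bT_M)=1$, the number $\chi(M/M')$ is prime to $p$. Let $\Gamma'$ be the image of $M'$ in $\Gamma$. The fibre bundle $M/M'\to\Gamma/\Gamma'$ shows that $\chi(\Gamma/\Gamma')$ is prime to $p$.

The group $M'$ is an extension of a finite $p$-group by a torus. So its fixed set on $U(r)/(\bT^r\rtimes\mathfrak S_r)$ has Euler characteristic $1$ modulo $p$, and is nonempty. After conjugation we may assume $M'\le\bT^r\rtimes\mathfrak S_r$.

Let $A$ be the image of $M'\cap\bT^r$ in $\Gamma'$. It is an abelian normal subgroup, and $\Gamma'/A$ is a $p$-group of order at most $r!$. The character group of $A$ is a subquotient of $\mathbb Z^r$, so it is generated by $r$ characters. Inducing these gives a faithful monomial representation of $\Gamma'$ of dimension at most $n$, whose permutation part factors through $\Gamma'/A$. After adding trivial summands and permuting coordinates, we get an embedding $\Gamma'\to\bT^n\rtimes\mathfrak P$. Pair it with $\phi$.
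\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-segal}]
Take $n$ as in Lemma~\ref{lem-embed}, and consider $\Gamma'\le\Gamma=W_KL$. The equivariant Euler characteristic of $\Gamma/\Gamma'$ is a composite $\bS\to\bD(\Gamma/\Gamma'_+)\to\bS$. Its degree on $C$-geometric fixed points is $\chi((\Gamma/\Gamma')^C)$. For $C\in\FF$ this is congruent to $\chi(\Gamma/\Gamma')$ modulo $p$, so the composite is an equivalence after tensoring with $E/p$. Hence $t(\Gamma;E)$ is a retract of
\[
t(\Gamma';E)\simeq t\big(\bG(n);E\otimes\bD(\bG(n)/\Gamma'_+)\big).
\]
Sum over $(L)$ and use \eqref{eq-tomdieck}. We find that $t(K;\bS)$ is a retract of a tower whose limit vanishes by Lemma~\ref{lem-monomial}.
\end{proof}

\section{Isotropy separation for compact Lie groups}\label{sec-lie}

We now combine Theorem~\ref{thm-main} with Proposition~\ref{prop-segal}.

\begin{Not}
Let $G$ be a compact Lie group. The conjugacy classes of its subgroups form a well-founded poset, whose down-sets are the families. The universal spaces of families stratify $\Sp_G$ over this poset, and geometric fixed points identify $g_H\Sp_G$ with $\Fun(BW_GH,\Sp)$, see \cite{AMR}. Let $U_d$ be the family of subgroups of dimension at most $d$, and put $g^{(d)}=e_{U_d}\otimes f_{U_{d-1}}$.
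\end{Not}

\begin{Def}
Let $p$ be a prime or $0$, where $0$-local means rational. A compact Lie group is \emph{$p$-perfect} if it does not surject onto $C_p$; every group is $0$-perfect. A $G$-spectrum $x$ is \emph{$p$-admissible} if it is $p$-local and $\hom(\widetilde E\mathscr P_L,x)\simeq0$ in $\Sp_L$ for every $L\le G$ which is not $p$-perfect. Here $\mathscr P_L$ is the family of proper subgroups of $L$.
\end{Def}

\begin{Lem}\label{lem-admissible}
Rational $G$-spectra are $0$-admissible. For every prime $p$, the $p$-complete sphere $\bS^\wedge_p$ is $p$-admissible.
\end{Lem}

\begin{proof}
The first claim is immediate. For the second, let $L\to C_p$ be surjective. Then $\widetilde E\mathscr P_L\simeq\widetilde E\mathscr P_L\otimes S^{\infty\lambda}$, so it suffices to show that the $L$-spectrum $\hom(S^{\infty\lambda},\bS_p^\wedge)$ is zero. It is $p$-complete, and its reduction modulo $p$ vanishes by Proposition~\ref{prop-segal} applied to all subgroups of $L$.
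\end{proof}

\begin{Prop}\label{prop-product}
Let $x\in\Sp_G$ be $p$-admissible and put $x_d=\hom(g^{(d)},x)$. Then the map $x_d\to\prod_{(H)}\Lambda_Hx_d$ is an equivalence, where the product runs over the classes of $p$-perfect subgroups of dimension $d$.
\end{Prop}

\begin{proof}
Both sides are $g^{(d)}$-complete. So we may check the claim after restricting to a subgroup $K$ of dimension $d$. Restriction preserves limits, tensor products, internal homs and admissibility. For $H$ of dimension $d$, it sends $g_H$ to $\bigoplus g_{H'}$, summed over the $K$-classes of $G$-conjugates $H'\le K$ of $H$. These classes are finite in number and pairwise incomparable, so $\Lambda_H$ restricts to $\prod\Lambda_{H'}$. We may thus assume that $\dim G=d$.

The subgroups of dimension $d$ are now the finitely many subgroups containing the identity component $G_0$. The object $g^{(d)}$ has a finite filtration whose layers are the corresponding $g_L$.

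Suppose that such an $L$ is not $p$-perfect. The object $g_L$ lies in the localizing ideal generated by $G/L_+\otimes f_{<L}$, and $f_{<L}$ restricts to $\widetilde E\mathscr P_L$. Admissibility therefore gives
\begin{equation}\label{eq-costalk}
\hom(g_L,x_d)\simeq\hom(g_L,x)\simeq0.
\end{equation}

The $p$-local Burnside ring of the finite group $G/G_0$ acts on $p$-local $G$-spectra. By Dress \cite{Dre}, it contains orthogonal idempotents $\varepsilon_H$ with sum $1$, indexed by the classes of $p$-perfect $H\ge G_0$. The mark of $\varepsilon_H$ at $L/G_0$ is $1$ if $O^p(L/G_0)$ is conjugate to $H/G_0$, and $0$ otherwise. For $p=0$ we read $O^p$ as the identity.

Put $z=\varepsilon_Hx_d$. If $L\ge G_0$ is $p$-perfect and not conjugate to $H$, then $\varepsilon_H$ kills the $p$-localization of $g_L$. Hence $\hom(g_L,z)\simeq0$ and $\Lambda_Lz\simeq0$. Together with \eqref{eq-costalk}, this shows that the finite filtration of $z\simeq\hom(g^{(d)},z)$ has only the layer $\hom(g_H,z)$. So $z$ is $g_H$-complete. It follows that the map in the statement is the direct sum of the equivalences $\varepsilon_Hx_d\to\Lambda_H\varepsilon_Hx_d$.
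\end{proof}

\begin{Thm}\label{thm-lie}
Let $G$ be a compact Lie group, and stratify $\Sp_G$ by the conjugacy classes of subgroups. Then the tower $(F^n\bS)$ is pro-zero. Consequently, for every class of envelopes and every $\Sp_G$-module $\MM$,
\[
\MM\simeq\Tot\big(\bA^{\bullet+1}\Sp_G\otimes\MM\big).
\]
For the class of Example~\ref{ex-env}(b) we have $\bA\Sp_G\simeq\Ind\big(\prod_{(H)}\Fun(BW_GH,\Sp^\omega)\big)$.
\end{Thm}

\begin{proof}
The sphere has a finite filtration with layers $\hom(g^{(d)},\bS)$ for $0\le d\le\dim G$. The fibre $Q$ of $\bS\to\prod_p\bS_p^\wedge$ is rational, and there are fibre sequences
\[
\hom(g^{(d)},Q)\to\hom(g^{(d)},\bS)\to\prod_p\hom(g^{(d)},\bS_p^\wedge).
\]
By Lemma~\ref{lem-admissible} and Proposition~\ref{prop-product}, both outer terms have the form $\prod_{(H)}y_H$ with $y_H$ being $g_H$-complete. Lemma~\ref{lem-split} now shows that $(F^n\bS)$ is pro-zero.

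The strata form a cover by Lemma~\ref{lem-height}(a), and a pro-zero tower stays pro-zero after tensoring with any object of $\MM$. So Theorem~\ref{thm-main} applies. The last formula holds because the dualizable objects of $\Fun(BW_GH,\Sp)$ are the functors with values in finite spectra.
\end{proof}

Taking $\MM=\Mod_R(\Sp_G)$ and using Remark~\ref{rem-small} gives versions with coefficients and for compact objects.

\begin{Cor}
Let $G$ be a compact Lie group and $R\in\CAlg(\Sp_G)$. With the class of Example~\ref{ex-env}(b), there are symmetric monoidal equivalences
\[
\Mod_R(\Sp_G)\simeq\Tot\Mod_R(\bA^{\bullet+1}\Sp_G),\qquad
\Mod_R(\Sp_G)^\omega\simeq\Tot\Mod_R(\bA^{\bullet+1}\Sp_G)^\omega.
\]
\end{Cor}

\begin{Rem}
The diagram in the corollary is the base change to $R$ of the resolution of $\Sp_G$. One can also form the resolution of $\Mod_R(\Sp_G)$ from its own strata. For finite $G$ that resolution converges by Theorem~\ref{thm-posets}. For $\dim G>0$ and general $R$ we have only the criterion of Theorem~\ref{thm-main}.
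\end{Rem}

\begin{thebibliography}{MSZ}
\bibitem[AMR]{AMR} D.~Ayala, A.~Mazel-Gee, N.~Rozenblyum, \emph{Stratified noncommutative geometry}, arXiv:1910.14602.
\bibitem[BG]{BG} S.~Balchin, J.~P.~C. Greenlees, \emph{Adelic models of tensor-triangulated categories}, arXiv:1903.02669.
\bibitem[BF]{BF} P.~Balmer, G.~Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. 102 (2011).
\bibitem[BS]{BS} P.~Balmer, B.~Sanders, \emph{The Tate Intermediate Value Theorem}, arXiv:2503.11719.
\bibitem[Bei]{Bei} A.~Beilinson, \emph{Residues and adeles}, Funct. Anal. Appl. 14 (1980).
\bibitem[Car]{Car} G.~Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. 120 (1984).
\bibitem[CG]{CG} N.~Castellana, J.~O. G\'omez, \emph{Conservative geometric functors via purity}, arXiv:2602.14886.
\bibitem[Dre]{Dre} A.~Dress, \emph{A characterisation of solvable groups}, Math. Z. 110 (1969).
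\bibitem[Emm]{Emm} I.~Emmanouil, \emph{Mittag-Leffler condition and the vanishing of $\lim^1$}, Topology 35 (1996).
\bibitem[Fes]{Fes} M.~Feshbach, \emph{The Segal conjecture for compact Lie groups}, Topology 26 (1987).
\bibitem[Gro]{Gro} M.~Groechenig, \emph{Adelic descent theory}, arXiv:1511.06271.
\bibitem[Jin]{Jin} Y.~Jin, \emph{Chromatic purity of dualizable categories}, arXiv:2609.26497.
\bibitem[Kim]{Kim} H.~Kim, \emph{Some formal gluing diagrams for continuous K-theory}, arXiv:2410.00647.
\bibitem[LMS]{LMS} L.~G. Lewis, J.~P. May, M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.
\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.
\bibitem[Mat]{Mat} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).
\bibitem[MSZ]{MSZ} J.~P. May, V.~P. Snaith, P.~Zelewski, \emph{A further generalization of the Segal conjecture}, Quart. J. Math. Oxford 40 (1989).
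\bibitem[Nag]{Nag} M.~Nagata, \emph{Local rings}, Interscience, 1962.
\bibitem[NPR]{NPR} N.~Naumann, L.~Pol, M.~Ramzi, \emph{A symmetric monoidal fracture square}, arXiv:2411.05467.
\bibitem[Yek]{Yek} A.~Yekutieli, \emph{Flatness and completion revisited}, Algebr. Represent. Theory 21 (2018).
\end{thebibliography}
\end{document}
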